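# The Kontsevich–Soibelman integral identity by three blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kontsevich–Soibelman integral identity for all regular functions, over any field of characteristic zero. The only results quoted are resolution of singularities and the Denef–Loeser formula, which are already used to show that the motivic Milnor fibre exists. One blow-up reduces the identity to a vanishing statement on $\mathbb A^a$. That statement is the difference of two more blow-up formulas, because $\mathbb A^a=\mathbb P^a\setminus\mathbb P^{a-1}$.

## 1. Introduction

Let $k$ be a field of characteristic zero. For a $k$-variety $X$, let
$$\mathscr M(X)=\mathscr M^{\mathbb G_m}_{X\times\mathbb G_m}\cong\mathscr M_X^{\hat\mu}$$
be the equivariant Grothendieck ring of [GLM, §2], in which only $\mathbb L=[\mathbb A^1]$ is inverted. We write $\int_{X/B}$ for push-forward along a morphism $X\to B$. A regular function $g$ on a smooth variety $X$ has a motivic Milnor fibre $\mathcal S_g$, which we extend by zero from $g^{-1}(0)$ to a class in $\mathscr M(X)$.

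**Theorem.** *Let $B$ be a smooth variety, let $a,b\ge 0$, and let $F$ be a regular function on $X=\mathbb A^a\times\mathbb A^b\times B$ such that*
$$F(tx,t^{-1}y,z)=F(x,y,z)\qquad(t\in\mathbb G_m).$$
*Put $h(z)=F(0,0,z)$ and $Z=\mathbb A^a\times\{0\}\times B$. Then*
$$\int_{Z/B}\mathcal S_F|_Z=\mathbb L^a\,\mathcal S_h\qquad\text{in }\mathscr M(B).$$

Take $a=d_1$, $b=d_2$, $B=\mathbb A^{d_3}$, and restrict to $0\in B$. This gives the identity conjectured by Kontsevich and Soibelman [KS, §4.4], for every invariant polynomial $F$:
$$\int_{\mathbb A^{d_1}}\mathcal S_F|_{\mathbb A^{d_1}\times0\times0}=\mathbb L^{d_1}\mathcal S_{h,0}.\tag{1}$$

The two main theorems of Lê [L1] are special cases of (1).

* **Theorem 5.1 of [L1]** concerns $F=f(g_1(x,y),g_2(z))$, where $f$ is a polynomial and $g_1$ is invariant with $g_1(0,0)=0$. Then $F$ is invariant and $h=f(0,g_2)$.
* **Theorem 5.6 of [L1]** concerns $F=g(x,y,z)+h_1(z)^\ell$, where $g$ is invariant with $g(0,0,z)=0$. Then $F$ is invariant and $h=h_1^\ell$.

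The further hypotheses of [L1], on Newton polyhedra, on $f(0,\cdot)$ and on the size of $\ell$, are not needed.

### Previous proofs

Identity (1) is known. The existing proofs use the following tools.

* Lê [L1] obtains the two cases above from Newton polyhedron computations and the convolution formulas of Guibert, Loeser and Merle.
* Lê proves the general case in a further localization of $\mathscr M$. He uses Hrushovski–Kazhdan integration in [L2], for algebraically closed $k$, and Cluckers–Loeser integration in [L3].
* Nicaise and Payne [NP] give a very short deduction from their tropical motivic Fubini theorem, when $k$ contains all roots of unity. They allow arbitrary weights and do not invert $\mathbb L$. Their route rests on Hrushovski–Kazhdan theory, a result of Luxton and Qu on schön varieties, and a comparison between motivic volumes and $\mathcal S_F$.
* Lê and Nguyen [LN] prove (1) exactly as stated. To do so, they develop equivariant motivic integration on semi-algebraic sets of arcs and prove a multivariable rationality theorem. Nguyen [N] treats formal series by integration on rigid varieties.
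* Bu [Bu] proves a version with arbitrary weights over algebraically closed fields, using nearby cycle maps on algebraic stacks and weighted blow-ups. This is the closest in spirit to our argument.
* Ivorra and Pham derive categorical versions in motivic homotopy theory from Braden's hyperbolic localization theorem; see [P].

Nicaise and Payne also mention a proof by Maulik, then in preparation, which I have not seen.

### What is new

The contribution is the proof, and specifically the subtraction argument in Lemma 3. It replaces the additional theories listed above with ordinary blow-ups of linear subspaces. We use no model theory, tropical or rigid geometry, stacks or weak factorization. We do not compute any measure of a set of arcs or any sum over a cone.

Section 2 proves the standard properties of $\mathcal S_g$ that we need, so that the paper contains the whole argument. The blow-up formula (Lemma 2) is due to Bittner [Bi], and in the ring used here it follows from [GLM, Theorem 3.9]. Joyce and Song [JS] used its Euler characteristic version to prove their related Behrend function identities. Our first step, blowing up $\{y=0\}$, also occurs in their argument and in Jiang's motivic version of it [J].

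As in the theorems of [L1], we treat regular functions and the weights $(1,-1,0)$.

## 2. Standard properties of the motivic Milnor fibre

Varieties are reduced, separated and of finite type over $k$. A morphism $p$ induces a push-forward $p_!$ by composition and a pull-back $p^*$ by fibre product. The following rules are immediate on generators.

* Push-forward commutes with base change.
* A class is the sum of its restrictions to a closed subvariety and to its complement, both extended by zero. Hence a class that vanishes on each member of a finite open cover is zero.
* For the projection $p:\mathbb A^a\times B\to B$, the map $p_!p^*$ is multiplication by $\mathbb L^a$.

When the function $g$ on $X$ is understood, we write $\mathcal S_X$ for $\mathcal S_g$. Every variety over $X$ is equipped with the pull-back of $g$.

### The two quoted results

**Resolution of singularities** ([H]; for these precise forms see [T, Theorems 1.1.6 and 1.1.9]). Let $g$ be a regular function on a variety $X$ such that $\{g\ne0\}$ is smooth and dense. Then $g$ has a *log resolution*. This is a proper morphism $\rho:X'\to X$ from a smooth variety, which is an isomorphism over $\{g\neq0\}$, and for which the zero set $D=\bigcup_i D_i$ of $g\circ\rho$ is a simple normal crossings (snc) divisor.

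Suppose in addition that $X$ is smooth and that $Z\subset X$ is a smooth connected closed subvariety not contained in $g^{-1}(0)$. Then $\rho$ can be chosen so that the strict transform of $Z$ is smooth and transversal to $D$. To arrange this, apply embedded resolution with boundary $D$ to the strict transform of $Z$ in any log resolution.

Here a morphism $p$ from a smooth variety is *transversal* to $D$ if, at each point $s$, local equations of the components $D_i$ through $p(s)$ pull back to functions with linearly independent differentials.

**The Denef–Loeser formula** ([DL]; in this form [GLM, §3.6]). Let $X$ be smooth. By definition $\mathcal S_X=-\lim_{T\to\infty}Z_g(T)$, where $Z_g$ is the motivic zeta function. Components on which $g$ vanishes identically contribute zero. If there are no such components, then for every log resolution $\rho$,
$$\mathcal S_X=\rho_!\sum_{I\ne\emptyset}(-1)^{|I|-1}[U_I].\tag{2}$$

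Here $U_I$ is the fibre product of the normal bundles of the $D_i$, $i\in I$, with their zero sections removed, over the stratum $\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j$. The group $\mathbb G_m$ acts by scaling. If locally $g\circ\rho=\varepsilon\prod_{i\in I}t_i^{N_i}$, with $\varepsilon$ a unit and $t_i$ an equation of $D_i$, then the map $U_I\to\mathbb G_m$ is $(n_i)\mapsto\varepsilon\prod_{i\in I} dt_i(n_i)^{N_i}$.

### Consequences

**Lemma 1.** *Let $X$ be smooth, with a regular function $g$. All the varieties below are assumed smooth.*

*(a) If $X_1$ and $X_2$ are proper over $X$ and become isomorphic over $\{g\ne0\}$, then $\int_{X_1/X}\mathcal S_{X_1}=\int_{X_2/X}\mathcal S_{X_2}$.*

*(b) If $g^{-1}(0)$ is an snc divisor and $p:V\to X$ is transversal to it, then $\mathcal S_V=p^*\mathcal S_X$.*

*(c) If $p:V\to X$ is smooth, then $\mathcal S_V=p^*\mathcal S_X$.*

*Proof.* Discard the components on which the function is identically zero.

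(a) Take the closure in $X_1\times_XX_2$ of the graph of the given isomorphism. A log resolution of this closure is a log resolution of both $X_1$ and $X_2$. Apply (2).

(b) The $p^{-1}(D_i)$ form an snc divisor. Its strata, normal bundles and maps to $\mathbb G_m$ are pulled back from $X$. So formula (2) for $X$, with $\rho=\mathrm{id}$, pulls back to formula (2) for $V$. If some $p^{-1}(D_i)$ is disconnected, the terms merely split into terms with the same $|I|$.

(c) If $X'\to X$ is a log resolution, so is $V\times_XX'\to V$. Apply (b) to the smooth map $V\times_XX'\to X'$, and push forward to $V$ using (a) and base change. ∎

For a smooth closed subvariety $Z$ of a smooth variety $X$, put
$$\delta(X,Z)=\mathcal S_X|_Z-\mathcal S_Z\in\mathscr M(Z).$$
By Lemma 1(c), $\delta$ commutes with restriction to open subsets of $X$.

**Lemma 2 (blow-up formula).** *Let $X$ be smooth and connected, with a regular function $g$. Let $Z\subsetneq X$ be a smooth connected closed subvariety, and let $\widetilde X$ be the blow-up along $Z$, with exceptional divisor $E$. Then*
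$$\int_{E/Z}\delta(\widetilde X,E)=\delta(X,Z).$$

*Proof.* The claim is the restriction to $Z$ of the identity
$$\mathcal S_{\widetilde X}-\mathcal S_E=\mathcal S_X-\mathcal S_Z,\tag{3}$$
in which all four terms are pushed forward to $X$. We prove (3).

If $g|_Z=0$, then $\mathcal S_Z$ and $\mathcal S_E$ vanish, and (3) follows from Lemma 1(a).

Otherwise, choose a log resolution $X'$ in which the strict transform $Z'$ of $Z$ is smooth and transversal to $D$. Let $\widetilde X'$ be the blow-up of $X'$ along $Z'$, with exceptional divisor $E'$. The varieties $X',Z',\widetilde X',E'$ are proper over $X$, and over $\{g\neq0\}$ they agree with $X,Z,\widetilde X,E$. By Lemma 1(a), it suffices to prove (3) for $(X',Z')$. We may therefore assume that $D=g^{-1}(0)$ is snc and that $Z$ is transversal to it.

The map $E\to X$ is then transversal to $D$, because $E\to Z$ is smooth. So is $\widetilde X\to X$: it is an open immersion away from $E$, and at points of $E$ its restriction to $E$ is already transversal. By Lemma 1(b), the classes $\mathcal S_Z$, $\mathcal S_E$ and $\mathcal S_{\widetilde X}$ are all pull-backs of $\mathcal S_X$. Since $\widetilde X\setminus E\cong X\setminus Z$, both sides of (3) equal $\mathcal S_X|_{X\setminus Z}$, extended by zero. ∎

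## 3. Proof of the integral identity

**Lemma 3.** *Let $W$ be a smooth connected variety, let $a\geq1$, and let $G$ be any regular function on $\mathbb A^a\times W$. Equip $P=\mathbb A^a\times\mathbb A^1\times W$ with the function $(x,v,w)\mapsto G(vx,w)$, and let $P_0=\{v=0\}$. Then*
$$\int_{P_0/W}\delta(P,P_0)=0.$$

*Proof.* Let $Y=\mathbb A^a\times\mathbb A^1\times W$, with coordinates $(u,v,w)$. Equip it with the function $G(u,w)$, which does not involve $v$. Put
$$H=\{v=0\},\qquad C=\{u=0,\ v=0\}=W.$$
The projection $Y\to H$ is a smooth retraction that preserves the function. Lemma 1(c) gives $\mathcal S_Y|_H=\mathcal S_H$, and hence
$$\delta(Y,C)=\delta(H,C).\tag{4}$$

Now blow up $C$ in both $Y$ and $H$. The first blow-up is
$$\widetilde Y=\{(u,v,[\xi:\tau],w):\ (u,v)\text{ lies on the line spanned by }(\xi,\tau)\},$$
with exceptional divisor $E=\mathbb P^a\times W$. The second is $\widetilde H=\{\tau=0\}\subset\widetilde Y$, with exceptional divisor $E_\infty=\mathbb P^{a-1}\times W$. We identify $\delta(\widetilde Y,E)$ on $E\setminus E_\infty$ and on $E_\infty$.

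*The open set $\tau\ne0$.* It has coordinates $(x,v,w)$, where $x=\xi/\tau$ and $u=vx$. So it is $P$, with the function $G(vx,w)$, and $E\setminus E_\infty=P_0$. Thus
$$\delta(\widetilde Y,E)|_{E\setminus E_\infty}=\delta(P,P_0).\tag{5}$$

*The open set $\xi\ne0$.* It retracts onto $\widetilde H$ by
$$(u,v,[\xi:\tau],w)\longmapsto(u,0,[\xi:0],w),$$
and this retraction preserves $G(u,w)$. In the chart $\xi_i=1$, write $(u,v)=r(\xi,\tau)$. The coordinates are then $r$, $(\xi_j)_{j\ne i}$, $\tau$ and $w$. The divisor $E$ is $\{r=0\}$, and the retraction forgets $\tau$. So the retraction is smooth, and it restricts to a smooth retraction of $E\cap\{\xi\neq0\}$ onto $E_\infty$.

Lemma 1(c) now gives $\mathcal S_{\widetilde Y}|_{\widetilde H}=\mathcal S_{\widetilde H}$ and $\mathcal S_E|_{E_\infty}=\mathcal S_{E_\infty}$. Thus
$$\delta(\widetilde Y,E)|_{E_\infty}=\delta(\widetilde H,E_\infty).\tag{6}$$

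Using (5) and (6), then Lemma 2 twice, and finally (4), we get
$$\int_{P_0/W}\delta(P,P_0)=\int_{E/W}\delta(\widetilde Y,E)-\int_{E_\infty/W}\delta(\widetilde H,E_\infty)=\delta(Y,C)-\delta(H,C)=0.\qquad∎$$

**Proof of the Theorem.** We may assume that $B$ is connected. The invariance of $F$ gives
$$F(x,vy,z)=F(vx,y,z)\tag{7}$$
for $v\in\mathbb G_m$, and hence for all $v\in\mathbb A^1$. Setting $v=0$ shows that $F(x,0,z)=F(0,y,z)=h(z)$. If $a=0$ or $b=0$, then $F$ is the pull-back of $h$, and the theorem follows from Lemma 1(c). Assume from now on that $a,b\geq1$.

Since $F|_Z$ is the pull-back of $h$, Lemma 1(c) gives $\int_{Z/B}\mathcal S_Z=\mathbb L^a\mathcal S_h$. It remains to show that
$$\int_{Z/B}\delta(X,Z)=0.$$

Let $\widetilde X$ be the blow-up of $X$ along $Z=\{y=0\}$, and let $E$ now denote its exceptional divisor. The variety $\widetilde X$ maps to $Q=\mathbb P^{b-1}\times B$. Cover $Q$ by the standard charts $W_j$, whose points are the pairs $w=(\eta,z)$ with $\eta_j=1$.

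Over $W_j$, the blow-up is $\mathbb A^a\times\mathbb A^1\times W_j$, with coordinates $(x,v,w)$, where $y=v\eta$ and $E=\{v=0\}$. By (7), the function there is
$$F(x,v\eta,z)=G(vx,w),\qquad\text{where }G(u,w)=F(u,\eta,z).$$
Lemma 3 shows that $\int_{E/Q}\delta(\widetilde X,E)$ vanishes on each $W_j$, so it is zero. By Lemma 2,
$$\int_{Z/B}\delta(X,Z)=\int_{E/B}\delta(\widetilde X,E)=\int_{Q/B}\int_{E/Q}\delta(\widetilde X,E)=0.\qquad∎$$
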